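\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}

\title{Optimal bounds for hyperbolic automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that an atoroidal automorphism $\phi$ of a free group doubles the
length of every element after $O(\log|\phi|)$ forward or backward iterations,
where $|\phi|$ is the largest length of the image of a generator and the
implied constant depends only on the rank. This is a quantitative form of
Brinkmann's theorem, and the logarithmic bound is optimal.
\end{abstract}

\section{Introduction}

Let $F$ be a free group with basis $s_1,\dots,s_n$. We write $|g|$ for the word
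length of $g\in F$ and $\|g\|$ for the length of its conjugacy class. For an
automorphism $\phi$ of $F$ we put $|\phi|=\max_j|\phi(s_j)|$.

An automorphism is {\it atoroidal} if none of its positive powers fixes a
nontrivial conjugacy class. Such automorphisms exist precisely when $n\geq 3$
(see \cite{gs}). Brinkmann \cite{brink} proved that every atoroidal $\phi$ is
{\it hyperbolic}: there is an exponent $M>0$ such that
\begin{equation}\label{double}
2|g|\leq\max\{|\phi^M(g)|,|\phi^{-M}(g)|\}\qquad\text{for all }g\in F.
\end{equation}
The irreducible case is due to Bestvina, Feighn and Handel \cite{bfh}. The
theorem has since been extended to relative settings \cite{gl,ghosh,dl}, to
injective endomorphisms \cite{mut}, and to automorphisms of hyperbolic groups
\cite{dk}. In these results the constants depend on the map in an unspecified
way. Our main result controls this dependence.

\begin{thm}\label{main}
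For every $n$ there is a constant $C$ such that
$$\max\{|\phi^m(g)|,|\phi^{-m}(g)|\}\geq |\phi|^{-C}\,2^{m/C}\,|g|$$
for every atoroidal automorphism $\phi$ of $F$, every $g\in F$ and every
$m\geq 0$. The same holds for the lengths of conjugacy classes.
\end{thm}

One might hope for an exponent in (\ref{double}) that depends on $n$ alone.
There is no such exponent, and Theorem \ref{main} gives the correct order of
growth. Let $M(\phi)$ be the least $M$ for which (\ref{double}) holds.

\begin{thm}\label{sharp}
For every $n\geq 3$ there is a constant $C$ such that, for all large $L$,
$$C^{-1}\log L\leq
\max\{M(\phi):\phi\text{ is atoroidal and }|\phi|\leq L\}\leq C\log L.$$
For $n\geq 4$, the same holds if $M(\phi)$ is defined by lengths of conjugacy
classes.
\end{thm}

By the combination theorem \cite{combi}, Brinkmann's theorem implies that the
mapping torus of an atoroidal automorphism satisfies a linear isoperimetric
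inequality. We obtain a polynomial bound for the constant.

\begin{thm}\label{area}
For every $n$ there is a constant $C$ with the following property. If $\phi$ is
atoroidal, then every word $W$ that represents the identity in
$$\langle s_1,\dots,s_n,t\mid t^{-1}s_jt=\phi(s_j)\rangle$$
has area at most $|\phi|^C|W|$.
\end{thm}

As in \cite{brink}, we use train tracks for $\phi$ only, and we detect backward
growth by counting illegal turns. Two difficulties arise. First, illegal turns
have to disappear at a rate that does not depend on $\phi$; we prove this in
Section \ref{irr}. Second, a train track could be very far from the given
basis. In Sections \ref{short}--\ref{exp} we show that the change of
coordinates can be made at a cost polynomial in $|\phi|$. That part of the
proof is by contradiction, and it gives no explicit value for $C$.

The closest precedent for the second step is the bound of Clay, Mangahas and
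Pettet \cite{cmp} on the volume of a periodic free factor, and Lemma
\ref{long} builds on their idea. The study of surviving illegal turns, and of
legal and illegal segments carried by a free factor, follows ideas of Bestvina
and Feighn \cite{ff}.

\section{Hallways and maps between trees}

In this section we state the inequality from which our theorems follow, and we
collect some facts about trees.

Let $f$ be a self-map of a metric space and let $\rho\geq 1$. Adapting a term
from \cite{combi}, we define a {\it $\rho$-hallway of radius $m$} to be a
sequence of pairs of points $(x_k,y_k)$, $-m\leq k\leq m$, such that
$d(f(x_k),x_{k+1})\leq\rho$ and $d(f(y_k),y_{k+1})\leq\rho$ for $k<m$. Its
{\it widths} are the numbers $w_k=d(x_k,y_k)$. We regard $\phi$ as a self-map
of the Cayley tree of $F$ that is linear on edges.

\begin{thm}\label{hall}
For every $n$ there is a constant $C$ such that, if $\phi$ is atoroidal and
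$L\geq\max\{|\phi|,m,2\}$, then every $L$-hallway of radius $m$ for $\phi$
satisfies
$$w_0\leq L^C\bigl(1+2^{-m/C}(w_m+w_{-m})\bigr).$$
\end{thm}

A {\it free factor system} $\A$ is the set of all conjugates of nontrivial
subgroups $A_1,\dots,A_k$, $k\geq 0$, such that $A_1*\dots*A_k$ is a free
factor of $F$. It is {\it proper} if $\A\neq\{F\}$. We write $\A\sqsubseteq\B$
if each member of $\A$ lies in a member of $\B$. The {\it complexity}
$\sum(2\operatorname{rank}A_j-1)$ is at most $2n-1$ and is strictly monotone
for this order. The nontrivial intersections of members of $\A$ with members of
$\B$ form a free factor system $\A\wedge\B$ (see \cite[Section 2.6]{tits}).

An {\it $F$-tree} is a simplicial tree with a nontrivial minimal action of $F$,
without inversions and with trivial edge stabilizers. Its nontrivial vertex
stabilizers form a proper free factor system $\A$, and we also call it an
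{\it $\A$-tree}. The arcs between consecutive branch points are the
{\it natural edges}; they fall into at most $3n$ orbits. Unless we say
otherwise, edges are natural and have length one. We write $\ell_T$ for
translation length in $T$. A map $f$ is {\it $\phi$-equivariant} if
$f(gx)=\phi(g)f(x)$. The next three statements apply to such maps as well,
since we may twist the action on the target.

\begin{lem}[Bounded cancellation, \cite{bfh,horbez}]\label{bcc}
If $h:S\to T$ is an equivariant $D$-Lipschitz map of metric $F$-trees, then
$h([x,y])$ lies within $D\operatorname{vol}(S/F)$ of $[h(x),h(y)]$ for all
$x,y\in S$. \qed
\end{lem}

\begin{thm}[\cite{hmexp,akb,syr}]\label{inverse}
There is a constant $C=C(n)$ with the following property. If $S$ and $T$ are
$\A$-trees and there is an equivariant $D$-Lipschitz map $S\to T$, where
$D\geq 2$, then there is an equivariant $D^C$-Lipschitz map $T\to S$. \qed
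\end{thm}

This is the quasi-symmetry of the Lipschitz metric on the thick part of outer
space. It is due to Handel--Mosher and Algom-Kfir--Bestvina for $\A=\emptyset$,
and to Syrigos in general. The constant can be chosen independently of $\A$
because there are finitely many free factor systems up to automorphisms.

\begin{lem}\label{close}
If $X$ is a free $F$-tree and $T$ is a metric $F$-tree, then any two
equivariant $D$-Lipschitz maps $X\to T$ are within $C(n)D$ of each other.
\end{lem}

\begin{proof}
Each $x\in X$ is moved a distance bounded in terms of $n$ by two noncommuting
elements. These elements move both images $y,y'$ of $x$ by at most $D'$, a
bounded multiple of $D$. If $d(y,y')>10D'$, then both act as translations on
the middle part of $[y,y']$. Their commutator then fixes an arc, which is
impossible.
\end{proof}

For a nontrivial finitely generated subgroup $A$ and a free $F$-tree $X$, let
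$X_A$ be the minimal $A$-invariant subtree. The {\it size} of $\A$ is the total
number of edges in the graphs $X_{A_j}/A_j$, where $X$ is the Cayley tree. The
following lemma is a variant of a result of Puder \cite{puder}.

\begin{lem}\label{subgraph}
If $\A$ has size $N\geq 1$, then there is a free $F$-tree $X$, with an
equivariant $C(n)N$-Lipschitz map to the Cayley tree, in which the subtrees
$X_A$, $A\in\A$, are pairwise disjoint.
\end{lem}

\begin{proof}
Let $\Gamma$ be the disjoint union of the graphs defining the size. Extend its
immersion into the rose to a simplicial homotopy equivalence from a graph
$Y_0\supset\Gamma$, and factor this map into Stallings folds
$Y_0\to\dots\to Y_k$, where $Y_k$ is the rose. Let $\Gamma_j$ be the image of
$\Gamma$ in $Y_j$. We claim that edges can be attached to $\Gamma_j$, each
mapped to an edge or a point, so that the map to the rose becomes a homotopy
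equivalence.

This is clear for $j=k$. The map $\Gamma_j\to\Gamma_{j+1}$ is an isomorphism,
a fold that is a homotopy equivalence, or the identification of two vertices.
Attach the edges used for $\Gamma_{j+1}$ at any preimages of their endpoints.
In the third case, also join the two identified vertices by an edge mapped to a
point. This proves the claim by descending induction.

For $j=0$ we get a graph of rank $n$ that contains $\Gamma$ and has the same
vertices as $\Gamma$. It has at most $N+n$ edges. Let $X$ be its universal
cover, with natural edges of length one.
\end{proof}

\section{Train tracks}

We now review what we need from the theory of train tracks. Call $\phi$
{\it pure} if it acts trivially on $H_1(F;\Z/3)$. Every automorphism has a pure
power whose exponent depends only on $n$. An $F$-tree is {\it invariant} if it
has a $\phi$-equivariant automorphism, which we again denote by $\phi$.

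\begin{thm}[{\cite[Theorem II.3.1]{hm}, \cite[Lemma 2.6]{hw}}]\label{pure}
A pure automorphism fixes every periodic conjugacy class of free factors, and
it acts trivially on the quotient graph of every invariant $F$-tree. \qed
\end{thm}

Let $f:T\to T$ be a $\phi$-equivariant map that sends vertices to vertices and
edges to nondegenerate segments. It is a {\it train track map} if all its
iterates are injective on edges. A {\it turn} is a pair of oriented edges with
the same initial vertex. It is {\it illegal} if the images of the two edges
under some iterate of $f$ begin with the same edge. A segment is {\it legal}
if it contains no illegal turn. For $\sigma=[x,y]$ we write
$[f^k(\sigma)]=[f^k(x),f^k(y)]$. The {\it transition matrix} records how often
the image of each edge crosses each orbit of edges.

\begin{thm}[\cite{bh,fm,lyman}]\label{tt}
If $\B$ is a maximal proper $\phi$-invariant free factor system, then there is
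a $\B$-tree $T$ with a $\phi$-equivariant train track map $f:T\to T$ whose
transition matrix is irreducible. \qed
\end{thm}

The edges of $T$ may be taken to be natural, since the construction of
\cite{bh,lyman} minimizes the Perron--Frobenius eigenvalue $\lambda$ among
representatives without vertices of valence two.

If $\lambda=1$, then $T$ is invariant. If $\lambda>1$, then a high iterate of
an edge crosses some orbit of oriented edges twice. This gives a loxodromic
element $g$ with legal axis, so that $\ell_T(\phi^k(g))=\lambda^k\ell_T(g)$.
In particular $\lambda\leq|\phi|$.

\begin{lem}\label{grow}
In Theorem \ref{tt}, suppose that $\phi$ is pure and atoroidal and that
$\lambda>1$. Then the transition matrix is primitive, and
$\sup_{k\geq0}\ell_T(\phi^k(g))=\infty$ for every $g$ that is loxodromic in $T$.
\end{lem}

\begin{proof}
If the matrix is not primitive, then a power of $f$ preserves a proper
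$F$-invariant subforest containing arbitrarily long segments. Collapsing it
gives a periodic proper free factor system larger than $\B$, which contradicts
Theorem \ref{pure}.

For the second statement we may pass to a rotationless power of $\phi$. Since
$\lambda>1$, some attracting lamination $\Lambda$ is not carried by $\B$. It is
not geometric, because a geometric stratum gives a periodic conjugacy class. By
\cite[Theorem F]{hm}, the conjugacy classes that are not weakly attracted to a
nongeometric lamination are exactly those carried by a certain proper invariant
free factor system. Here that system carries $\B$, so it equals $\B$. Hence $g$
is weakly attracted to $\Lambda$. A generic leaf of $\Lambda$ is recurrent and
is not carried by $\B$, so it crosses infinitely many edges of $T$. The lemma
follows.
\end{proof}

\section{The irreducible case}\label{irr}

Throughout this section, $f:T\to T$ is as in Lemma \ref{grow}; thus $\phi$ is
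irreducible relative to $\B$. The word {\it bounded} and the symbol $O(1)$
refer to bounds that depend only on $n$.

We give $T$ the metric in which $f$ stretches legal segments by $\lambda$ and
the shortest edge has length one. A bounded power of the transition matrix is
positive. Hence $\lambda$ is bounded away from $1$, and all edges have length
$\lambda^{O(1)}$. Let $C_f=\lambda\operatorname{vol}(T/F)$, and put
$$R=\frac{2C_f}{\lambda-1}+1,\qquad b=\lceil R\rceil+1=\lambda^{O(1)}.$$

For a segment $\sigma$, let $I(\sigma)$ be the number of illegal turns. Its
{\it excess} $E(\sigma)$ is the sum of $l-R$ over the maximal legal segments of
length $l>R$. The {\it core} of such a legal segment is obtained by removing
$C_f/(\lambda-1)$ from each end; it has length $l-R+1$. By bounded
cancellation, at most $C_f$ is cancelled at each end of the image of a legal
segment. Therefore $f$ maps the cores of $\sigma$ disjointly into cores of
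$[f(\sigma)]$, a legal segment of length $l>R$ gives rise to a longer one, and
\begin{equation}\label{excess}
E([f(\sigma)])\geq\lambda E(\sigma).
\end{equation}
The same applies to the {\it circuit} of a loxodromic element $g$, that is, to
its axis modulo $\langle g\rangle$. A legal circuit is its own core, and its
excess is its length.

Write $\sigma=\sigma^0\cdots\sigma^I$ as a concatenation of maximal legal
segments. Then $[f(\sigma)]=\tau^0\cdots\tau^I$, where $\tau^j$ is a possibly
degenerate subsegment of $f(\sigma^j)$. Fix such a decomposition. The turn
between $\sigma^{j-1}$ and $\sigma^j$ {\it persists} if $\tau^{j-1}$ and
$\tau^j$ are nondegenerate and form an illegal turn. By iterating, we define
persistence for $M$ steps.

\begin{lem}\label{persist}
At most $2\bigl(I(\sigma)-I([f^M(\sigma)])\bigr)$ illegal turns of $\sigma$
fail to persist for $M$ steps.
\end{lem}

\begin{proof}
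It suffices to treat $M=1$, and we may assume that $[f(\sigma)]$ is
nondegenerate. Suppose that $u$ of the $\tau^j$ are degenerate and that $v$ of
the junctions between the remaining ones are legal. Then $I$ drops by $u+v$,
and at most $2u+v$ turns fail to persist.
\end{proof}

A maximal legal segment {\it survives} for $M$ steps if it lies between two
illegal turns that persist for $M$ steps. It then has a descendant in
$[f^k(\sigma)]$ at each time $k\leq M$. An illegal turn is {\it $M$-stable} if
the two adjacent maximal legal segments, its {\it legs}, survive for $M$ steps.

The {\it label} of an oriented edge is its $F$-orbit. The labels form an
alphabet with $\nu\leq 6n$ letters, on which $f$ induces a substitution
$\zeta$. Words in this alphabet are never reduced, and their {\it length} is
measured in the metric of $T$. Since edge stabilizers are trivial, a turn
$(e,ge)$ with $g\neq1$ is legal. So the two edges of a nondegenerate illegal
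turn have different labels.

Consider an $M$-stable turn. Read the labels of its legs, starting at the turn,
and extend them arbitrarily to infinite words $\alpha_0,\beta_0$. Obtain
$\alpha_{k+1},\beta_{k+1}$ from $\zeta(\alpha_k),\zeta(\beta_k)$ by deleting
their longest common prefix, and let $c_k$ be the length of this prefix. By the
preceding paragraph, $\alpha_k$ and $\beta_k$ begin with the labels of the legs
at time $k$, and $c_k\leq C_f$ is the length that is cancelled in $T$. Among
any $\nu^2$ consecutive $c_k$, one is positive. Otherwise the pair of first
letters would cycle without cancellation, and the turn would be legal.

The {\it state} of the turn at time $k$ is the pair formed by the shortest
prefixes of $\alpha_k$ and $\beta_k$ of length at least $b$. Since
$\lambda b-C_f\geq b$, the state at time $k<M$ determines $c_k$ and the state
at time $k+1$. The number of conceivable states depends on $f$, but few of them
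occur.

\begin{lem}\label{states}
There are bounded numbers $M_0,K_0$ and a set $\mathcal S$ of at most $K_0$
states such that, for $M\geq M_0$, the state of every $M$-stable turn lies in
$\mathcal S$ at all times $k\in[M_0,M]$.
\end{lem}

\begin{proof}
We may assume that an $M_0$-stable turn exists, where $M_0$ exceeds the bounded
times that appear below.

{\it Step 1. There are a word $s$ with $b$ letters and letters $a\neq a'$ such
that $sa$ and $sa'$ both occur in iterated $\zeta$-images of letters.}

The vertex of the turn at time $k$ is the $f^k$-image of a point on each of the
original legs. Between times $k$ and $k+1$, these points advance by
$c_k\lambda^{-k-1}$. After a bounded time their total remaining advance is less
than one, so each of them enters a new edge at most once more. Thus, for any
bounded $W$, there is a bounded $k$ such that they stay in fixed edges $e,e'$,
without reaching their far ends, during $[k,k+W]$. At least one edge is
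cancelled in the first $\nu^2$ of these steps. Hence $f^{k+W}(e)$ and
$f^{k+W}(e')$ share a segment of length at least $\lambda^{W-\nu^2}$, after
which they continue along the two edges of an illegal turn. For a suitable
bounded $W$ this segment has at least $b$ edges.

{\it Step 2. There is a bounded $j$ such that no word $\zeta^j(a)$, where $a$
is a letter, has a period of at most $b$ letters.}

The set of two-letter words that occur in the images of letters under
$\zeta,\dots,\zeta^k$ increases with $k$, and it is constant from the first
time that it fails to grow. So it is constant for $k\geq\nu^2$. For some
bounded $j_1$, all $\zeta^{j_1}$-images of letters have more than $b$ letters.
It follows that $sa$ and $sa'$ occur in images of letters under iterates with
exponent at most $j_1+\nu^2$. By primitivity, there is a bounded $j$ such that
both occur, up to inversion, in the $\zeta^j$-image of every letter. If such an
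image had period $p\leq b$, then so would $sa$ and $sa'$, and we would have
$a=a'$.

{\it Step 3.} Let $\mu$ be twice the largest number of letters in a word
$\zeta^j(a)$. Choose a bounded $J\geq j$ such that every $\zeta^J(a)$ has at
least $\mu$ letters. Form a directed graph with one vertex for each letter and,
for each ordered pair $(a,a')$, a path from $a$ to $a'$ that spells
$\zeta^J(a')$. The number of edges exceeds the number of vertices by less than
$\nu^2$. Give each vertex on such a path a {\it tag}, namely the $\mu$ letters
that precede its position in $\zeta^J(a)\zeta^J(a')$. This is consistent at the
original vertices. Every tag contains the $\zeta^j$-image of a letter, and
crossing an edge changes the tag by appending the letter of that edge and
deleting the first letter.

Identify edges with the same initial vertex and the same letter until no such
pairs remain, and call the resulting graph $\Delta$. The identifications
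respect tags, and they do not increase the number of edges minus the number of
vertices. Every vertex has an outgoing edge, so $\Delta$ has at most $\nu^2$
{\it forks}, that is, vertices with more than one outgoing edge. A directed
cycle with at most $b$ edges would give a tag with a period of at most $b$
letters, so by Step 2 there is no such cycle. A directed path with at most $b$
edges therefore meets each fork at most once. Consequently, only boundedly many
words with $b$ letters can be read in $\Delta$ starting at a fork.

Now take any $M$-stable turn and $J\leq k\leq M$. Read
$\zeta^J(\alpha_{k-J})$ and $\zeta^J(\beta_{k-J})$ in $\Delta$, starting at the
same original vertex. The two paths separate at a fork, and from there they
spell $\alpha_k$ and $\beta_k$. The first $b$ letters of these words determine
the state.
\end{proof}

The next proposition is a uniform version of the analysis of illegal turns in
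\cite[Section 6]{brink}.

\begin{prop}\label{block}
There are bounded numbers $K$ and $M$ such that, if $K$ consecutive maximal
legal segments survive for $M$ steps, then one of their descendants at time $M$
has length greater than $b$.
\end{prop}

\begin{proof}
Let $K=K_0+4$, $k_0=M_0+K_0$ and $p=K_0!$. We take $M$ larger than the bounded
times that appear below. Suppose that the conclusion fails. Then all
descendants up to time $M$ have length at most $b$.

The $K-1$ turns between the given segments are $M$-stable. By Lemma
\ref{states}, their states have period $p$ from time $k_0$ on. Consider one of
the $K-2$ inner segments. Its length $l_k$ at time $k$ satisfies
$$l_{k+1}=\lambda l_k-c_k-c'_k,$$
where $c_k$ and $c'_k$ belong to the turns at its ends. For $k\geq k_0$, the
difference $l_{k+p}-l_k$ is thus multiplied by $\lambda$ in each step. Its
absolute value is at most $b$. It is also either zero or at least one, since
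$l_k$ and $l_{k+p}$ are lengths of prefixes of the same word. As
$b=\lambda^{O(1)}$, the difference is zero if $M$ is large enough.

Extend $c_k$ and $c'_k$ periodically to all $k\geq k_0$. Put
$r_k=\sum_{j\geq0}\lambda^{-j-1}c_{k+j}>0$, and define $r'_k$ likewise. The
recursion for $l_k$ has only one periodic solution, so $l_k=r_k+r'_k$. Let
$z_k$ be the point that divides the segment into parts of lengths $r_k$ and
$r'_k$. Then $f(z_k)=z_{k+1}$.

These points bound $K-3$ consecutive segments with one illegal turn each. Let
$\gamma_k$ be one of them. We claim that $\gamma_{k+p}$ is a translate of
$\gamma_k$ from some bounded time on.

Let $\eta_k$ be one of the two legal halves of $\gamma_k$, oriented towards the
turn. Then $\eta_{k+1}$ is an initial segment of $f(\eta_k)$, and $\eta_k$ and
$\eta_{k+p}$ project to the same path in $T/F$. Choose $g$ such that
$g\eta_{k_0}$ and $\eta_{k_0+p}$ have the same initial germ. Let $\epsilon_j>0$
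be the length of the longest common initial segment of $\phi^j(g)\eta_{k_0+j}$
and $\eta_{k_0+j+p}$. Once these two segments coincide, they coincide at all
later times. Until then, their common initial segment ends at a vertex, and
$\epsilon_j$ grows by a factor of at least $\lambda$ in each step. The
distances from the initial point to the vertices have period $p$, so this gives
$\epsilon_p\geq\epsilon_0+1$, and then $\lambda^{j-p}\leq\epsilon_j\leq b$.
Hence the segments coincide for a bounded $j$.

So, from a bounded time on, the halves of $\gamma_{k+p}$ are translates of
those of $\gamma_k$ by elements $g_1$ and $g_2$. If $(e,e')$ is the illegal
turn of $\gamma_k$, then $(g_1e,g_2e')$ and $(g_1e,g_1e')$ are illegal. Thus
$(g_1e',g_2e')$ is illegal, which forces $g_1=g_2$. This proves the claim, and
it follows that the lengths of $[f^j(\gamma_k)]$, $j\geq 0$, have a finite
supremum.

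Since $K-3>K_0$, two of the segments $\gamma_k$ contain turns with the same
state. Some $g\in F$ therefore takes the initial germ of the first, at a point
$z$, to the initial germ of the second. These germs point in the same direction
along a segment, so $g$ is loxodromic. But $[z,gz]$ is a concatenation of
segments $\gamma_k$, so
$$\sup_j\ell_T(\phi^j(g))\leq\sup_jd(f^j(z),f^j(gz))<\infty.$$
This contradicts Lemma \ref{grow}.
\end{proof}

\begin{prop}\label{ttflare}
There is $\theta=\theta(n)<1$ such that every $\rho$-hallway of radius $m$ for
$f$ satisfies
$$w_0\leq\lambda^{O(1)}\bigl(\rho+\theta^m(w_m+w_{-m})\bigr).$$
\end{prop}

\begin{proof}
Let $\sigma$ be a segment and $\sigma'=[f^M(\sigma)]$. Divide the illegal turns
of $\sigma$ into groups of $K+1$ consecutive turns, and a remainder. By
Proposition \ref{block}, each group contains a turn that fails to persist, or
it encloses a legal segment that contributes at least one to $E(\sigma')$.
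Lemma \ref{persist} gives
$\lfloor I(\sigma)/(K+1)\rfloor\leq2(I(\sigma)-I(\sigma'))+E(\sigma')$. With
$\kappa=1-1/(2K+2)$, we obtain
\begin{equation}\label{decay}
I(\sigma')\leq\kappa I(\sigma)+E(\sigma')+1.
\end{equation}

Let $I_k$ and $E_k$ refer to $[x_k,y_k]$. Moving an endpoint by $\rho$ changes
$E$ by at most $\rho$ and $I$ by at most $\rho+2$. By (\ref{excess}),
$E_{k+1}\geq\lambda E_k-2\rho$. Hence
$$E_k\leq E^*:=\lambda^{-m}w_m+\frac{2\rho}{\lambda-1}\qquad\text{for }k\leq0.$$
By (\ref{decay}), $I_{k+M}\leq\kappa I_k+E^*+\lambda^{O(1)}\rho$ whenever
$k+M\leq 0$. We iterate this from $k=-M\lfloor m/M\rfloor$, where
$I_k\leq\lambda^{O(1)}(w_{-m}+\rho)$, and obtain
$$I_0\leq\lambda^{O(1)}\bigl(\kappa^{m/M}w_{-m}+E^*+\rho\bigr).$$
Since $w_0\leq E_0+R(I_0+1)$, the proposition follows.
\end{proof}

\section{The reducible case --- short free factors}\label{short}

We now begin the proof of Theorem \ref{hall}, by induction on $n$. For
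$n\leq 2$ there is nothing to prove. Suppose that the theorem holds in all
ranks less than $n$ and fails in rank $n$. For each $i\geq1$, choose $\phi_i$,
$L_i$ and a hallway that violate it for $C=i$.

Fix a nonprincipal ultrafilter on the set of indices $i$. In Sections
\ref{short}--\ref{exp}, all objects are sequences indexed by $i$, all
statements hold for almost all $i$, and we omit the index. A {\it constant}
does not depend on $i$. A quantity is {\it polynomial} if it is at most $L^C$
for some constant $C$, and {\it long} otherwise. A long quantity exceeds every
polynomial one. The letter $P$ stands for a polynomial quantity that may change
from one occurrence to the next.

We say that $\phi$ {\it flares} if, for every polynomial $\rho$, there are $P$
and a constant $\theta<1$ such that all $\rho$-hallways of radius $m\leq\rho$
satisfy
$$w_0\leq P\bigl(1+\theta^m(w_m+w_{-m})\bigr).$$
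We will reach a contradiction by showing that $\phi$ flares.

A free $F$-tree $X$ is {\it admissible} if it has an equivariant $P$-Lipschitz
map to the Cayley tree. By Theorem \ref{inverse} and Lemma \ref{close}, this
map is a quasi-isometry with polynomial constants. For the same reason, $\phi$
is realized on $X$ by a $\phi$-equivariant $P$-Lipschitz map, again called
$\phi$, that is a quasi-isometry with polynomial constants. Up to an error $P$,
such maps preserve geodesics, medians, convex hulls and nearest point
projections to subtrees. A {\it lift} of $\phi$ is an automorphism
$\Phi(\cdot)=g\phi(\cdot)g^{-1}$; it acts on $X$, and on any invariant tree, as
$g\circ\phi$.

Flaring can be checked in any admissible tree. It can also be checked for
$\phi^q$, where $q$ is constant: keep every $q$-th pair of a hallway, and note
that $w_{k\pm1}\leq P(w_k+1)$. So we assume from now on that $\phi$ is pure.

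A free factor system is {\it short} if its size is polynomial. This can be
checked in any admissible tree. {\it Let $\A$ be a short, proper, invariant
free factor system of maximal complexity.} It may be empty. By Lemma
\ref{subgraph}, there is an admissible tree $X$ in which the subtrees $X_A$,
$A\in\A$, are disjoint. We call such a tree {\it adapted}, and we let $\bar X$
be the $\A$-tree obtained by collapsing these subtrees. The {\it relative
width} $r$ of a hallway in $X$ is the distance between the images of $x_0$ and
$y_0$ in $\bar X$.

\begin{lem}\label{lower}
Let $X$ be adapted and let $\rho$ be polynomial. There are $P$ and constants
$C$ and $\theta<1$ such that the following hold for all $m\geq 0$.
\begin{enumerate}
\item Every $\rho$-hallway of radius $m$ satisfies
$$w_0\leq(P+m)^C\bigl(r+1+\theta^m(w_m+w_{-m})\bigr).$$
\item If $1\neq g\in A\in\A$, then
$$1\leq(P+m)^C\theta^m\bigl(\ell_X(\phi^m(g))+\ell_X(\phi^{-m}(g))\bigr).$$
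\item If a $\rho$-hallway defined for all $k\in\Z$ has equal widths and
polynomial relative width, then $w_0$ is polynomial.
\end{enumerate}
\end{lem}

\begin{proof}
For $A\in\A$, the graph $X_A/A$ has at most $3n$ edges. So there is a lift
$\Phi$ that preserves $A$ and moves a given vertex of $X_A$ by at most $P$. In
the basis of $A$ given by this vertex and a maximal tree of $X_A/A$, the
atoroidal automorphism $\Phi|_A$ has polynomial norm.

Given a hallway, project $x_k$ and $y_k$ to $X_{\phi^k(A)}$. The projections
form a $P$-hallway whose width $w_k^A$ is the length of
$[x_k,y_k]\cap X_{\phi^k(A)}$. Write $\phi^k(\cdot)=g_k\Phi^k(\cdot)g_k^{-1}$.
Translating the $k$-th pair by $g_k^{-1}$ gives a $P$-hallway for $\Phi$ in
$X_A$. By the inductive hypothesis,
\begin{equation}\label{inA}
w_0^A\leq(P+m)^C\bigl(1+\theta^m(w_m^A+w_{-m}^A)\bigr),
\end{equation}
uniformly in $A$. We have $w_0=r+\sum_Aw_0^A$, where at most $r+1$ summands are
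nonzero, and $\sum_Aw^A_{\pm m}\leq w_{\pm m}$. This proves the first part.

For the second part, take an orbit $(x_k)$ of $\phi$, put
$y_k=\phi^k(g^j)x_k$, divide (\ref{inA}) by $j$, and let $j\to\infty$. For the
third, apply the first part with a polynomial $m$ such that
$(P+m)^C\theta^m\leq1/4$.
\end{proof}

By the first part of the lemma, $\phi$ flares as soon as there is an adapted
tree in which hallways with polynomial $\rho$ and $m$ satisfy
\begin{equation}\label{goal}
r\leq P\bigl(1+\theta^m(w_m+w_{-m})\bigr)
\end{equation}
for some constant $\theta<1$.

We next describe the invariant free factors above $\A$. Let
$\B\sqsupseteq\A$ be a proper invariant free factor system. Every $B\in\B$ has
rank at least three, and each of the at most $3n$ orbits of natural edges of
$X_B$ has polynomial or long length. An {\it island} is a component of the
complement of the interiors of the long edges in $X_B$. Let $U_B$ be the tree
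obtained from $X_B$ by collapsing the islands. It may be a point.

\begin{lem}\label{long}
The map $\phi$ induces $\phi$-equivariant isomorphisms $U_B\to U_{\phi(B)}$,
and it takes the endpoints of each long edge to within $P$ of the endpoints of
the corresponding long edge. The nontrivial vertex stabilizers of the trees
$U_B$ are exactly the members of $\A$. If a lift $\Phi$ preserves $B$ and moves
a point of $X_B$ by a polynomial amount, then $\Phi$ fixes a vertex of $U_B$.
\end{lem}

\begin{proof}
Branch points of $X_B$ are medians of triples of ends, so $\phi$ takes them to
within $P$ of branch points of $X_{\phi(B)}$. Adjacent branch points in an
island are within $P$ of each other, while distinct islands are a long distance
apart. Hence $\phi$ takes each island into the $P$-neighborhood of a single
island. The same holds for a quasi-inverse, so we get a bijection between
islands. It preserves adjacency, since two islands are adjacent if and only if
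the segment joining them stays far from all other islands. This segment is a
long edge, and the first statement follows.

The nontrivial stabilizers of islands form a proper invariant free factor
system, and this system is short. If $A\in\A$ lies in $B$, then $X_A$ is a
union of natural edges of $X_B$ of length at most $3n$, so $A$ stabilizes an
island. The second statement follows from the choice of $\A$.

Finally, suppose that $\Phi$ moves $x\in X_B$ by a polynomial amount. If $x$ is
at polynomial distance from an island, then $\Phi$ fixes that island. Otherwise
$\Phi$ preserves the long edge that contains $x$. It then fixes both ends of
this edge in $U_B$, by Theorem \ref{pure} applied to $\Phi|_B$.
\end{proof}

From now on, $\B\sqsupseteq\A$ is a maximal proper invariant free factor
system, and $f:T\to T$ is given by Theorem \ref{tt}. The next two sections
treat the cases $\lambda=1$ and $\lambda>1$.

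\section{The reducible case --- invariant trees}\label{inv}

Throughout this section we assume that $\lambda=1$, so that $T$ is invariant.
By Theorem \ref{pure}, every edge $e$ of an invariant $F$-tree is fixed by a
unique lift, which we call $\Phi_e$.

\begin{lem}\label{blowup}
There is an invariant $\A$-tree $S$ all of whose vertices have nontrivial
stabilizers.
\end{lem}

\begin{proof}
Let $e$ be an edge of $T$ whose initial vertex $v$ has stabilizer $B\neq1$.
Divide the elements $g\in F$ into two sets according to the side of $e$ on
which $gv$ lies. Both sets are infinite and $\Phi_e$-invariant, and only
finitely many edges of the Cayley tree join them. Their limit sets therefore
partition $\partial F$ into two nonempty open $\Phi_e$-invariant sets. The
convex hulls of these sets in $X$ together contain all vertices, and they have
no end in common. So their $1$-neighborhoods intersect in a finite nonempty
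tree $Z$, and $\Phi_e(Z)$ lies within $P$ of $Z$. The composition of $\Phi_e$
with the projection to $Z$ has a fixed point in $Z$. This point is moved at
most $P$ by $\Phi_e$, and so is its projection to $X_B$. By Lemma \ref{long},
$\Phi_e$ fixes a vertex of $U_B$.

Replace each such $v$ by $U_B$, and attach each $e$ at a vertex fixed by
$\Phi_e$, equivariantly. The result is an invariant $\A$-tree. Since $\phi$
acts trivially on its quotient and is not inner, $\A$ is not empty. Collapse a
spanning forest of the quotient in which every component has exactly one vertex
with nontrivial group. The resulting tree $S$ is still invariant.
\end{proof}

We identify the vertices of such a tree $S$ with the members of $\A$. The fixed
subtree of a lift $\Phi_e$ is called a {\it cluster}. The clusters partition
the edges of $S$. If $\Phi_e$ fixes $e'$ and $ge'$, then $\Phi_e(g)=g$, so
$g=1$. Hence a cluster has at most $3n$ edges, and $F$ permutes the clusters
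freely. Similarly, if $\Phi_e(e')=ge'$ with $g\neq1$, then the edges
$\Phi_e^j(e')$ are pairwise distinct, because a power of $\Phi_e$ that fixes
$e'$ also fixes $g$.

The proof of the next lemma is related to Whitehead's cut vertex argument. Let
$\Sigma$ be the set of basis elements of $F$ and their pairwise products.

\begin{lem}\label{visible}
There is an adapted tree $X$ such that $\bar X$ is invariant and all its
vertices have nontrivial stabilizers.
\end{lem}

\begin{proof}
Let $S$ be as in Lemma \ref{blowup}. If we replace each cluster, equivariantly,
by another tree on the same vertices, we get a tree with the same properties.
A {\it passage} of a cluster $Q$ is a pair of distinct vertices $u,v$ such that
the axis of some conjugate of an element of $\Sigma$ meets $Q$ exactly in
$[u,v]$. Replacements do not affect the passages.

The passages connect all vertices of $Q$. Otherwise, after a replacement, some
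edge of $Q$ would be crossed by none of these axes. Collapsing all edges
outside its orbit would give a nontrivial action on a tree in which all
elements of $\Sigma$ are elliptic, contrary to Serre's lemma. We may therefore
assume that the endpoints of every edge of $S$ form a passage.

Let $X$ be adapted, and fix an edge $\varepsilon$ of $\bar X$. Color each
member of $\A$ according to the side of $\varepsilon$ on which its fixed vertex
lies. Call an edge of $S$ {\it mixed} if its endpoints have different colors.
The number $N_\varepsilon$ of mixed edges is finite. Indeed, the sum of
$N_\varepsilon$ over the orbits of edges of $\bar X$ equals the sum of
$d_{\bar X}(u,v)$ over the orbits of edges $[u,v]$ of $S$. We claim that
$N_\varepsilon$ is polynomial.

At most $6n$ mixed edges meet at a vertex $v$. For suppose that $[v,u]$ and
$[v,gu]$ are both mixed, where $gv=v$. Then $\varepsilon$ and
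$g^{-1}\varepsilon$ both separate $v$ from $u$ in $\bar X$, and they have the
same distance from $v$. So they are equal, and $g=1$.

Let $Z\subset S$ be the convex hull of the mixed edges, and let $J=24n+1$. The
tree $Z$ has at most $2N_\varepsilon$ leaves, so it has at most
$2N_\varepsilon/(J-1)$ vertices of valence greater than $J$. Hence at least
half of the mixed edges have both endpoints of valence at most $J$ in $Z$.

Let $e$ be such an edge. Choose a conjugate $g$ of an element of $\Sigma$ whose
axis meets the cluster of $e$ exactly in $e$. Let $e^-$ and $e^+$ be the edges
next to $e$ on this axis. Each has pairwise distinct images under the powers of
$\Phi_e$. So there is $j\in[0,2J]$ such that neither $\Phi_e^j(e^-)$ nor
$\Phi_e^j(e^+)$ lies in $Z$. The axis of $g_e=\Phi_e^j(g)$ then meets $Z$
exactly in $e$. All its vertices on one side of $e$ have one color, and all
those on the other side have the other color. Thus the axis of $g_e$ in
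$\bar X$ crosses $\varepsilon$.

The elements $g_e$ are distinct. For any $g\in F$, at most $\ell_{\bar X}(g)$
conjugates of $g$ have an axis that crosses $\varepsilon$. Therefore
$$\frac{N_\varepsilon}2\leq\sum_{j=0}^{2J}\sum_{g\in\Sigma}
\ell_{\bar X}(\phi^j(g))\leq P,$$
as claimed.

For an edge $e=[A,A']$ of $S$, let $\beta_e$ be the shortest segment from $X_A$
to $X_{A'}$. The endpoints of the segments $\beta_{\phi^k(e)}$, $k\in\Z$, form
a $P$-hallway. Its widths are equal, because the edges $\phi^k(e)$ lie in one
orbit, and its relative width is polynomial by the claim. By Lemma \ref{lower},
$\beta_e$ has polynomial length.

Form a new tree from the disjoint union of the $X_A$ by adding, for each edge
$e$ of $S$, an edge that joins the endpoints of $\beta_e$. This is a free
$F$-tree with an equivariant $P$-Lipschitz map to $X$. So it is adapted, and it
collapses to $S$.
\end{proof}

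\begin{prop}\label{case1}
If $\lambda=1$, then $\phi$ flares.
\end{prop}

\begin{proof}
We prove (\ref{goal}) for the tree $X$ of Lemma \ref{visible}. By Lemma
\ref{close}, the collapse $X\to\bar X$ commutes with $\phi$ up to an error $P$.
Since $\phi$ is an isometry of $\bar X$ and $m$ is polynomial, the images of
$x_k$ and $y_k$ in $\bar X$ stay within $P$ of the orbits of the images of
$x_0$ and $y_0$. Hence, unless $r\leq P$, there is an edge path $\tau$ in
$\bar X$ of length at least $r-P$ such that $\phi^{\pm m}(\tau)$ lies in the
image of $[x_{\pm m},y_{\pm m}]$.

Let $(e,e')$ be the turn of $\tau$ at an interior vertex $A$. Regard
$\phi^k(e)$ and $\phi^k(e')$ as edges of $X$, and let $\delta_k^A$ be the
distance between their initial points. These points are the projections to
$X_{\phi^k(A)}$ of two neighboring subtrees, so
$\delta^A_{k+1}\leq P(\delta^A_k+1)$. Moreover,
$\sum_A(\delta^A_{\pm m}+1)\leq w_{\pm m}$.

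Suppose that $e$ and $e'$ lie in different clusters. Then $\Phi_e(e')=ge'$ with
$1\neq g\in A$. The turn $(\phi^k(e),\phi^k(ge'))$ is a translate of
$(\phi^{k+1}(e),\phi^{k+1}(e'))$, so
$\ell_X(\phi^k(g))\leq\delta^A_k+\delta^A_{k+1}$. By the second part of Lemma
\ref{lower},
$$1\leq P\theta^m(\delta^A_m+\delta^A_{-m}+2).$$
This applies to at least $(r-P)/3n-1$ vertices of $\tau$. Summing over them
gives (\ref{goal}).
\end{proof}

\section{The reducible case --- exponential growth}\label{exp}

Throughout this section we assume that $\lambda>1$. We use the metric on $T$
and the notation of Section \ref{irr}, and we fix an adapted tree $X$. Since
$\lambda\leq|\phi|$, all quantities of the form $\lambda^{O(1)}$ are
polynomial. Our aim is to compare $T$ with $\bar X$.

Among the equivariant maps $\bar X\to T$ that send vertices to vertices and
edges to possibly degenerate segments, choose one that minimizes the total
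number $N$ of edges in the images of a set of orbit representatives of edges.
Subdivide $\bar X$ so that each edge maps to an edge or a point. Collapse the
orbits of edges of the second kind, one at a time, and then fold equivariantly
until $T$ is reached. We call the resulting sequence of trees, whose edges need
not be natural, the {\it folding sequence}.

After the collapses there are $N$ orbits of edges. Each fold identifies two
edges in different orbits, so it lowers this number by one. By the minimality
of $N$, every vertex after the collapses has two edges with different images in
$T$, and folding preserves this property. So from this point on the trees are
minimal and their natural edges embed in $T$.

\begin{lem}\label{cross}
Let $H$ be a tree of the folding sequence, after the collapses, with
$\lambda^{O(1)}$ orbits of edges. Let $\eta\subset T$ be the image of a natural
edge of $H$. There is $D=\lambda^{O(1)}$ with the following property. Suppose
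that $\sigma,\sigma_0,\dots,\sigma_{2n}$ are segments in $T$, that $\sigma$ has
length at least $D$, and that each $\sigma_j$ lifts to $H$ and satisfies
$\sigma\subset f^j(\sigma_j)$. Then some $\sigma_j$ contains a translate of
$\eta$.
\end{lem}

\begin{proof}
Let $H'$ be the forest obtained by removing from $H$ the interiors of the
translates of the given natural edge. The nontrivial stabilizers of its
components form a proper free factor system $\D\sqsupseteq\A$. Suppose that no
$\sigma_j$ contains a translate of $\eta$. After removing $\lambda^{O(1)}$ from
the ends of all our segments, we may assume that each $\sigma_j$ lifts to a
component $H'_j$ of $H'$.

Subdivide $H'$ so that its map to $T$, followed by $f^j$, is simplicial. The
subdivision has $\lambda^{O(1)}$ orbits of edges. For each oriented edge $e$ of
$\sigma$ and each $j$, choose an oriented edge $e_j$ of the subdivided $H'_j$
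that maps to $e$. If $D=\lambda^{O(1)}$ is large enough, there are two edges
$e\neq e'$ of $\sigma$ such that, for every $j$, we have $e'_j=g_je_j$ for some
$g_j\in F$. Then $g_j$ stabilizes $H'_j$, and $\phi^j(g_j)e=e'$. So
$g=\phi^j(g_j)$ is independent of $j$. It is loxodromic in $T$, and it lies in
a member of each of the systems
$$\D_j=\D\wedge\phi(\D)\wedge\dots\wedge\phi^j(\D),\qquad 0\leq j\leq2n.$$

By complexity, $\D_j=\D_{j+1}$ for some $j<2n$. Then
$\D_j\sqsubseteq\phi(\D_j)$, so $\D_j$ is invariant. It is proper and satisfies
$\A\sqsubseteq\D_j$, so Lemma \ref{long} applies to it. Let $g\in B\in\D_j$.
The vertex stabilizers of $U_B$ are elliptic in $T$, so there is a
$B$-equivariant Lipschitz map $U_B\to T$. A lift that preserves $B$ acts on
$U_B$ by an isometry. Hence $\sup_k\ell_T(\phi^k(g))<\infty$ for almost every
index $i$, which contradicts Lemma \ref{grow}.
\end{proof}

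We may precompose the action of $F$ on $T$ with any power of $\phi$. This does
not affect the properties of $f$, but it changes $N$ and the folding sequence.

\begin{prop}\label{near}
For a suitable choice of this power, $N$ is polynomial.
\end{prop}

\begin{proof}
Let $\Sigma$ again consist of the basis elements and their pairwise products.
Let $u_k$ be the total length, and $E_k$ the total excess, of the circuits in
$T$ of the loxodromic elements of $\phi^k(\Sigma)$. Clearly $u_0\leq PN$.

Conversely, the axes or fixed points of any two basis elements are within
$u_0/2$ of each other. By Helly's theorem for trees, some point of $T$ is moved
at most $2u_0$ by all basis elements. This gives an equivariant
$Pu_0$-Lipschitz map $X\to T$. Each point of $X_A$ is moved a bounded distance
by a nontrivial element of $A$, so its image lies within $Pu_0$ of the vertex
fixed by $A$. Hence $N\leq Pu_0$.

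It therefore suffices to show that $u=\min_ku_k$ is polynomial. Suppose that
$u$ is long.

By (\ref{excess}), $E_k\to0$ as $k\to-\infty$. As $k\to\infty$, we have
$u_k\to\infty$, because some element has a legal axis and its translation
length is bounded by a fixed multiple of $u_k$ after $k$ iterations. The number
of illegal turns does not increase, so $E_k\to\infty$ as well. By changing the
action on $T$, we may assume that
$$E_0\leq\sqrt u<E_1.$$

Since $u_0\geq u$, the number $N$ is long. So the folding sequence contains a
tree $H$, after the collapses, with exactly $3n(b+1)$ orbits of edges. One of
its natural edges has an image $\eta\subset T$ of length greater than $b$. We
will use Lemma \ref{cross} twice to show that $\eta$ is both legal and not
legal.

For bounded $|k|$, the elements of $\phi^k(\Sigma)$ have polynomial translation
length in $\bar X$. The image in $T$ of an edge of $\bar X$ lifts to $H$. So we
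can choose polynomially many {\it break points} on the circuits of
$\phi^k(\Sigma)$ such that the arcs between consecutive break points lift to
$H$.

{\it The segment $\eta$ is legal.} The cores in the circuits of $\phi(\Sigma)$
contain at least $E_1/2$ segments of length one with disjoint interiors. For
each $k\geq 0$, their $f^k$-images are legal segments with disjoint interiors
in the circuits of $\phi^{k+1}(\Sigma)$. Choose a bounded $q$ with
$\lambda^q\geq D$. Since $E_1$ is long, one of the unit segments, say $\tau$,
has no break point in the interior of $f^k(\tau)$ for any $k\leq q+2n$. Apply
Lemma \ref{cross} with $\sigma=f^{q+2n}(\tau)$ and
$\sigma_j=f^{q+2n-j}(\tau)$. It shows that $\eta$ is legal.

{\it The segment $\eta$ is not legal.} The circuits of $\Sigma$ have total
length at least $u$. They contain at most $\sqrt u$ maximal legal segments (or
legal circuits) of length greater than $b$, and these have total length at most
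$(R+1)\sqrt u$. Hence the circuit of some $g\in\Sigma$ contains a long arc with
no legal segment of length greater than $b$.

For $0\leq j\leq2n$, apply $f^j$ to the break points on the axis of
$\phi^{-j}(g)$, and project the images to the axis of $g$. This marks
polynomially many points in each period. So our arc contains a segment $\sigma$
of length $D$ with no marked point. For each $j$, there are two consecutive
break points whose marks lie on opposite sides of $\sigma$. The arc between
them contains a segment $\sigma_j$ with $[f^j(\sigma_j)]=\sigma$. A legal
segment of length greater than $b$ in $\sigma_j$ would give rise to one in
$\sigma$, so there is none. By Lemma \ref{cross}, some $\sigma_j$ contains a
translate of $\eta$. Thus $\eta$ is not legal.

This contradiction shows that $u$ is polynomial.
\end{proof}

From now on we assume that $N$ is polynomial.

\begin{lem}\label{same}
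We have $\A=\B$.
\end{lem}

\begin{proof}
Suppose not, and let $H\to H'$ be the first step of the folding sequence that
changes the nontrivial vertex stabilizers. It identifies two vertices $x,y$
that are at most two edges apart. Either both have nontrivial stabilizers, or
both have trivial stabilizers and $y=gx$ for some $g$. In the first case, let
$g$ be the product of nontrivial elements fixing $x$ and $y$. In the second
case, $g$ is loxodromic in $H$, since there are no inversions and a fold does
not identify two edges in the same orbit. In both cases $g$ is elliptic in $T$,
and it is loxodromic in $H$ with at most four edges in a period.

The tree $H$ is an $\A$-tree that receives a $P$-Lipschitz map from $\bar X$.
Theorem \ref{inverse} therefore shows that $\ell_{\bar X}(g)$ is polynomial.

Now $g$ lies in some $B\in\B$, but in no member of $\A$. By Lemma \ref{long},
it is loxodromic in $U_B$, so a period of its axis in $X_B$ contains a long
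edge $\beta$. The image of $\beta$ in $\bar X$ has polynomial length. The long
edges that correspond to $\beta$ under the powers of $\phi$ are translates of
$\beta$, by Theorem \ref{pure}, and their endpoints form a $P$-hallway. By the
third part of Lemma \ref{lower}, $\beta$ has polynomial length. This is a
contradiction.
\end{proof}

\begin{prop}\label{case2}
If $\lambda>1$, then $\phi$ flares.
\end{prop}

\begin{proof}
Let $h$ be the $P$-Lipschitz map $X\to\bar X\to T$. By Lemma \ref{close},
$h\circ\phi$ and $f\circ h$ are within $P$ of each other. So $h$ takes a
hallway with polynomial $\rho$ to a $P$-hallway for $f$, with widths
$w'_k\leq Pw_k$.

By Lemma \ref{same} and Theorem \ref{inverse}, there is an equivariant
$P$-Lipschitz map $T\to\bar X$. Its composition with $h$ is within $P$ of the
collapse $X\to\bar X$, so $r\leq P(w'_0+1)$. Now (\ref{goal}) follows from
Proposition \ref{ttflare}.
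\end{proof}

\section{Proofs of the main theorems}

Propositions \ref{case1} and \ref{case2} show that the sequence chosen in
Section \ref{short} flares. For almost all $i$, this contradicts the choice of
the $i$-th hallway. Theorem \ref{hall} is therefore proved. We now return to a
single automorphism.

\begin{proof}[Proof of Theorem \ref{main}]
Let $g\neq1$ and $L=|\phi|+m$. Note that $|\phi|\geq2$, as $\phi$ has infinite
order. Apply Theorem \ref{hall} to $x_k=1$ and $y_k=\phi^k(g^j)$, divide by
$j$, and let $j\to\infty$. This gives
$$1\leq\|g\|\leq L^C2^{-m/C}\bigl(\|\phi^m(g)\|+\|\phi^{-m}(g)\|\bigr).$$
Now take $j=1$, and use this inequality to bound the additive term in Theorem
\ref{hall}. We obtain
$$|g|\leq2L^{2C}2^{-m/C}\bigl(|\phi^m(g)|+|\phi^{-m}(g)|\bigr).$$
Since $L\leq(m+1)|\phi|$, both statements follow after increasing $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
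The upper bounds follow from Theorem \ref{main}.

For the first lower bound, fix an atoroidal automorphism $\psi$ of $F$. Let
$v=s_2^j$, and put $\phi(x)=v\psi(v^{-1}xv)v^{-1}$. Then $\phi$ is atoroidal
and $|\phi|=O(j)$. The element $g=vs_1v^{-1}$ has length $2j+1$, and
$|\phi^{\pm M}(g)|\leq2j+\kappa^M$, where $\kappa$ depends only on $\psi$. So
(\ref{double}) forces $\kappa^M\geq2j$.

For conjugacy classes, let $n\geq4$ and write $F=A*\langle z\rangle$, where
$A=\langle s_1,\dots,s_{n-1}\rangle$ and $z=s_n$. Fix a pure atoroidal
automorphism $\psi$ of $A$, and extend it by $\psi(z)=zs_1$.

The extension is atoroidal. To see this, consider a periodic conjugacy class
that does not meet $A$. Some power of $\psi$ fixes each of the elements
$x\in A$ that stand between consecutive letters $z^{\pm1}$ in its cyclic normal
form. If the two letters have opposite signs, then $x\neq1$ and the conjugacy
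class of $x$ is periodic, which is impossible. So, after inverting the class if
necessary, some $x$ stands between two letters $z$. This $x$ is periodic under
the map $x\mapsto s_1\psi(x)$, and so is its image $x'$. Then $x^{-1}x'$ is
$\psi$-periodic, so $x=x'=s_1\psi(x)$. This is impossible in $H_1(A;\Z/3)$.

Let $v=s_2^j$. Define $\phi$ by $\phi|_A=\psi|_A$ and
$\phi(z)=zv^{-1}s_1\psi(v)$. The element $g=zv^{-1}$ satisfies $\phi(g)=gs_1$,
so $\phi$ is conjugate to $\psi$ and hence atoroidal. We have $|\phi|=O(j)$,
$\|g\|=j+1$ and $\|\phi^{\pm M}(g)\|\leq j+1+\kappa^M$, where $\kappa$ depends
only on $\psi$. So doubling the length requires $\kappa^M>j$.
\end{proof}

The last proof is the corridor argument behind the combination theorem
\cite{combi}, with attention to the constants.

\begin{proof}[Proof of Theorem \ref{area}]
Here $P$ denotes a number of the form $|\phi|^{O(1)}$. The Cayley graph of the
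mapping torus consists of copies of the Cayley tree of $F$, one for each level
$k\in\Z$, and of $t$-edges that join $g$ at level $k$ to $\phi(g)$ at level
$k+1$.

Draw the loop $W$ as the boundary of a disc. Pair its $t$-edges by disjoint
chords, so that paired edges run between the same two levels in opposite
directions. The {\it bottom} of a chord is the segment between the lower
endpoints of its two $t$-edges, and its {\it top} is the segment between their
upper endpoints. Each region of the disc determines a closed polygon in a
single tree, whose sides are tops, bottoms and edges of $W$. Thickening the
chords to corridors shows that the area of $W$ is at most the total length
$\Omega$ of the bottoms. Choose the chords so that $\Omega$ is minimal.

By tightening the polygons one side at a time, we divide all their sides into
$O(|W|)$ arcs, matched in pairs that coincide in the tree and have opposite
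orientations. Suppose that two chords bound the same region, both by their
bottoms or both by their tops. Then their bottoms cannot cross an edge in
opposite directions, since pairing the four $t$-edges in the other way across
the region would lower $\Omega$. So two bottom arcs are never matched. Since
$\phi$ is a quasi-isometry with polynomial constants, two matched top arcs have
length at most $P$. Thus every arc has length at most $P$, except for those in
pairs formed by a top arc and a bottom arc.

For each chord, choose a homeomorphism from its bottom to its top that is
within $P$ of $\phi$. Followed by the matching, these define an injective
partial map $\Psi$ of the disjoint union of the bottoms, away from the
endpoints of the arcs. Given $m\geq1$, cut the bottoms at the endpoints of the
bottom arcs, at the points that correspond to endpoints of top arcs, and at the
images of all these points under $\Psi^k$ for $|k|\leq m$. This yields
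$O(m|W|)$ open intervals.

Each interval can be iterated as a whole, up to $m$ times in either direction,
unless it first reaches an interval of length at most $P$ on which $\Psi$ or
$\Psi^{-1}$ is undefined. In that case we continue by an orbit of $\phi$,
regarded as a sequence of degenerate intervals. The endpoints form a
$P$-hallway of radius $m$. Since $\Psi$ is injective, the widths $w_m$ of all
these hallways add up to at most $\Omega$, and so do the widths $w_{-m}$.
Summing the inequalities of Theorem \ref{hall} gives
$$\Omega\leq(P+m)^C\bigl(O(m|W|)+2\cdot2^{-m/C}\,\Omega\bigr).$$
We can choose $m=|\phi|^{O(1)}$ so that the coefficient of $\Omega$ on the
right is at most $1/2$. Then $\Omega\leq|\phi|^{O(1)}|W|$.
\end{proof}

\end{document}
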